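# The (2,4,4) cusp and knots in homology spheres

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hoffman's main theorem states that no hyperbolic knot complement in $S^3$ covers an orbifold with an $S^2(2,4,4)$ cusp. We study the same question for knots in all $\mathbb Z/2$-homology spheres. The obstruction holds whenever the orbifold group has no tetrahedral subgroup. Without that hypothesis it fails, and the possible covering degrees are exactly the multiples of 24. It also fails in infinitely many Brieskorn integral homology spheres and in a lens space. Finally, we identify a gap in the published proof for $S^3$ and repair it when the invariant trace field does not contain $\sqrt2$.

## 1. Introduction

Hyperbolic orbifolds are orientable and of finite volume. Call an orbifold *square-rigid* if it has exactly one cusp, with cross-section $S^2(2,4,4)$.

### Previous results

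Neumann and Reid [NR] showed that a non-arithmetic knot complement in $S^3$ has hidden symmetries exactly when it covers an orbifold with a rigid cusp. Hoffman first proved that a cover from a knot complement in $S^3$ to a square-rigid orbifold has degree at least 24 [H1, §§4–5]. His later theorem [H2, Theorem 1.1] states that no such cover exists. The other four orientable cusp types occur for quotients of the figure-eight knot complement.

DeBlois, Gharagozlou and Hoffman [DGH] have since disproved the Neumann–Reid and Rigid Cusp Conjectures, using covers of prism orbifolds with $(3,3,3)$ cusps. They set aside the $(2,4,4)$ case on the strength of [H2]. I know of no later improvement of that case, and of no earlier example in an integral homology sphere.

### New results

**Theorem 1.** Consider covers $M\to Q=\mathbb H^3/\Gamma$, where $M$ is a hyperbolic knot complement in a $\mathbb Z/2$-homology sphere.

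1. If $\Gamma$ has no subgroup isomorphic to $A_4$, then $Q$ is not square-rigid.
2. A positive integer is the degree of such a cover with $Q$ square-rigid if and only if it is divisible by 24.

Let $\mathcal O$ be the octahedral space, the spherical manifold whose fundamental group is the binary tetrahedral group. It has $H_1(\mathcal O)=\mathbb Z/3$.

**Theorem 2.** The following hyperbolic knot complements exist and cover square-rigid orbifolds.

1. Infinitely many distinct knot complements in $\mathcal O$, each with degree 24.
2. A knot complement in the Brieskorn integral homology sphere $\Sigma(2,3,40n+3)$, with degree $24(10n-3)$, for every sufficiently large $n$ not divisible by 3.
3. A knot complement in a lens space with fundamental group $\mathbb Z/8$, with degree 24.

**Corollary.** All five orientable cusp types occur for quotients of hyperbolic knot complements in integral homology spheres.

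**Theorem 3.** If a hyperbolic knot complement in $S^3$ covers a square-rigid orbifold, its invariant trace field contains $\mathbb Q(i,\sqrt2)$.

**Scope.** These results extend the obstruction to a larger class of knots and give its sharp form there. They do not formally imply Hoffman's statement for $S^3$, and they do not use it. Section 7 explains a gap in its published proof, which is why Theorem 3 is included. I neither prove nor disprove the statement for knots in $S^3$ in the case left open by Theorems 1 and 3.

The method of constructing covers from permutation representations of polyhedral groups follows [DGH]. Every computation below can be checked by hand.

Besides the Poincaré polyhedron theorem and standard 3-manifold topology, we use three results.

* **Elliptization** (Perelman): a closed 3-manifold with finite fundamental group is spherical.
* **Orbifold Dehn filling** [DM, Theorem 5.3]: all but finitely many orbifold Dehn fillings of a given $S^2(2,2,2,2)$ cusp of a hyperbolic orbifold are hyperbolic, the other cusps being left unfilled.
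* **Seifert rigidity** [S]: a closed orientable irreducible 3-manifold with the same infinite fundamental group as a Seifert manifold is homeomorphic to it.

## 2. The obstruction

In this section $M=\mathbb H^3/G$ is a knot complement in a $\mathbb Z/2$-homology sphere, and it covers the square-rigid orbifold $\mathbb H^3/\Gamma$. The peripheral group is
$$P=\langle a,b,c\mid a^4,b^4,c^2,abc\rangle ,$$
with translation subgroup $\Lambda$. Since $M$ has one cusp, $\Gamma=PG=GP$.

A *character* is a homomorphism to $\mathbb Z/2$. The meridian generates $H_1(M;\mathbb Z/2)$. If $G\le\Delta\le\Gamma$, then $\Delta=(\Delta\cap P)G$. Hence:

$$\text{a character of }\Delta\text{ that vanishes on }\Delta\cap P\text{ is zero.}\tag{1}$$

A *square character* is a character $\chi$ of $\Gamma$ with $\chi(a)=\chi(b)=1$ and $\chi(c)=0$. It vanishes on $\Lambda$, hence on $G$. Its kernel has a single cusp, of type $S^2(2,2,2,2)$.

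**Lemma 4.** No finite-index subgroup $\Delta\le\Gamma$ normalized by $a$ has exactly one cusp, of torus type.

*Proof.* Truncating the cusp of the underlying space of $\mathbb H^3/\Delta$ gives a compact orientable 3-manifold $N$ with torus boundary. The kernel of $H_1(\partial N;\mathbb R)\to H_1(N;\mathbb R)$ is a line. It is invariant under $a$, which acts as a rotation through $\pi/2$. This is impossible. ∎

**Lemma 5.** Suppose $G\le\Delta\le\Gamma$ and $\Delta$ contains no $A_4$.

* If $\Delta=\Gamma$, a square character exists.
* If $\Delta$ has cusp $S^2(2,2,2,2)$, it has a unique character that is nonzero on every peripheral half-turn.

*Proof.* Add the cusp point to the underlying space of $\mathbb H^3/\Delta$, obtaining a closed orientable 3-manifold $Z$. Its fundamental group is a quotient of $\Delta$ in which $\Delta\cap P$ dies. By (1), $Z$ is a $\mathbb Z/2$-homology sphere.

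Let $S\subset Z$ be the union of the singular edges and circles of even order. Linking number with a mod 2 cycle in $S$ defines a character of $\Delta$. It is nonzero on the meridian of an edge exactly when the cycle contains that edge. By (1), every nonzero cycle passes through the cusp point. So removing a small neighbourhood of that point from $S$ leaves a forest.

The finite vertices of the singular set have types $(2,2,k)$, $(2,3,3)$, $(2,3,4)$ or $(2,3,5)$. Only $(2,3,3)$ and $(2,3,5)$ have valence one in $S$, and both groups contain $A_4$. Thus the only leaves of the forest are its three or four ends at the cusp.

Each component has at least two leaves. With three ends the forest is therefore connected, and the path joining the two ends of order 4 gives a square character. With four ends, each component has an even number of leaves. Joining them in pairs gives a mod 2 cycle through all four ends. Uniqueness follows from (1). ∎

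**Proof of Theorem 1(1).** Suppose $\Gamma$ is as above and contains no $A_4$. Lemma 5 gives a square character $\chi$. Applied to $\ker\chi$, it gives a character $\psi$ that is nonzero on all peripheral half-turns. By uniqueness, $\psi$ is invariant under conjugation by $a$. Its kernel has one cusp, of torus type, contradicting Lemma 4. ∎

**Proof of necessity in Theorem 1(2).** Let $k=[\Gamma:G]$. Finite subgroups of $\Gamma$ act freely on the cosets of $G$. Since $A_4\le\Gamma$, we have $12\mid k$.

Suppose $k/4$ is odd. Then $a$ and $b$ each act as an odd number of 4-cycles, so the sign of the coset action is a square character $\chi$. Its kernel contains $G$. It also contains $A_4$, which has no nonzero character. Hence $12\mid k/2$, a contradiction. So $8\mid k$, and therefore $24\mid k$. ∎

**Proof of Theorem 3.** Now $G$ is normally generated by a meridian $\mu\in\Lambda$. We first show that no square character exists.

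Suppose $\chi$ is one. Every element of $P\cap\ker\chi$ conjugates $\mu$ to $\mu^{\pm1}$. Hence $G$ is the normal closure of $\mu$ in $\ker\chi$; this is Reid's argument [R, Lemma 4]. So $\Delta=\Lambda G$ is a group, and $\Delta\cap P=\Lambda$. It is generated by parabolics. It contains every parabolic of $\Gamma$, because $\Gamma=GP$. Thus $\Delta$ is normal in $\Gamma$, contradicting Lemma 4.

Let $F$ be the invariant trace field. Placing three cusp points at $0,1,\infty$ conjugates $\Gamma$ into $\mathrm{PGL}_2(F)$ [MR, §5.5]. We may assume that $P$ fixes $\infty$. The rotation $a$ shows that $i\in F$.

The map $\det:\Gamma\to F^\times/F^{\times2}$ kills parabolics, hence kills $G$. It sends $a$ and $b$ to the class of $i$, and sends $c$ to the trivial class. If $i$ were not a square in $F$, this map would be a square character. Hence $\sqrt i\in F$. ∎

## 3. Three polyhedra and a permutation action

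### The polyhedra

Use the upper half-space model with boundary coordinates $(X,Y)$. An equation below denotes a vertical plane, and the unit hemisphere is centred at the origin.

* $\mathcal R_1$ lies inside the four walls $A:X=1/\sqrt2$, $B:Y=1/\sqrt2$, $D:Y=-1/2$, $E:X=-1/2$, and above the unit hemisphere $C$.
* $\mathcal R_2$ lies inside the four walls $A:X=1/\sqrt2$, $E:X=0$, $D:Y=-1/2$, $D':Y=2\sqrt2$. It lies above the unit hemisphere $C$ and the hemisphere $B$ of radius $\sqrt2$ centred at $(1/\sqrt2,3/\sqrt2)$.
* $\mathcal R_3$ lies inside the three walls $A:X=0$, $B:Y=-1/2$, $C:X+Y=1/\sqrt2$. It lies above the unit hemisphere $D$ and the hemisphere $E$ centred at the corner $B\cap C$, whose radius satisfies $\rho^2+\rho=1/\sqrt2$.

These are finite-volume Coxeter polyhedra. Write $AB:k$ for a dihedral angle $\pi/k$. All three have the edges
$$AB,AD:2,\qquad CD:3,\qquad AC,BC:4.$$
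Their remaining edges are as follows.

| | angle $\pi/2$ | angle $\pi/3$ |
|---|---|---|
| $\mathcal R_1$ | $BE,\ DE$ | $CE$ |
| $\mathcal R_2$ | $CE,\ DE,\ AD',\ D'E$ | $BE,\ BD'$ |
| $\mathcal R_3$ | $BE,\ CE$ | $BD,\ DE$ |

Each has the ideal vertex $ABC$, of type $(2,4,4)$. The first two have one further ideal vertex, at $\infty$, of type $(2,2,2,2)$.

Use the same letters for the reflections, and put
$$d=AC,\quad p=AD,\quad c=AB,\quad y=DE,\quad p'=AD',\quad s=BE,$$
$$r=pd,\qquad q=pc,\qquad a=cd.$$
Let $\Gamma_0=\langle r,p,c\mid r^3,p^2,c^2,d^4,a^4\rangle$. The orientation-preserving subgroups of the three reflection groups are
$$\begin{aligned}
\Gamma_1&=\langle\Gamma_0,y\mid y^2,(yr)^3,(qy)^2\rangle,\\
\Gamma_2&=\langle\Gamma_0,y,p'\mid y^2,(yr)^2,(qy)^3,p'^2,(p'py)^2,(p'c)^3\rangle,\\
\Gamma_3&=\langle\Gamma_0,s\mid q^3,s^2,(sa)^2,(qs)^3\rangle.
\end{aligned}$$
In each case the rigid cusp group is $P=\langle c,d\rangle$. Its translation lattice has basis $\mu=cd^2$ and $\mu'=d^{-1}\mu d$.

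### The action

Permutations act on the right. Let $\Gamma_0$ act on $\{1,\dots,12\}$ by
$$\begin{aligned}
d&=(1\ 2\ 3\ 4)(5\ 6\ 7\ 8)(9\ 10\ 11\ 12),\\
p&=(2\ 12)(3\ 7)(4\ 9)(6\ 10)(8\ 11),\\
c&=(1\ 3)(2\ 5)(4\ 10)(6\ 8)(9\ 11).
\end{aligned}$$
Then
$$\begin{aligned}
r&=(1\ 2\ 9)(3\ 8\ 12)(4\ 10\ 7)(5\ 6\ 11),\\
q&=(1\ 3\ 7)(2\ 12\ 5)(4\ 11\ 6)(8\ 9\ 10),\\
a&=(1\ 4\ 11\ 10)(2\ 6\ 5\ 3)(7\ 8)(9\ 12),\\
\mu&=(2\ 7\ 5\ 4\ 12\ 10),\qquad \mu'=(1\ 9\ 11\ 3\ 8\ 6).
\end{aligned}$$
The subgroup $P$ acts transitively.

In each example we extend this action to an orbifold group $\Gamma$. Let $H$ be the stabilizer of 1, and put $\Pi=H/\langle\langle\mu\rangle\rangle$.

We compute $\Pi$ by Reidemeister–Schreier. For each generator $g$, the edge $i\to ig$ has a *label* $g_i$. The label $W_i$ of a word $W$ is the product of the labels along the path that starts at $i$. The labels generate $H$. The relations say that the labels of a spanning tree, and the labels of all relators, are trivial. For a relator $W^k$, one starting point in each cycle of $W$ suffices.

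As spanning tree take two edges of each $r$-cycle and the $p$-edges starting at $2,4,6$. Then every $r_i=1$, so $d_i=p_i$. The relators $p^2$ and $d^4$ give the first row of the table below.

Since $\mu'$ commutes with $\mu$, killing $\mu_1$ kills $\mu_i$ for all $i\in\{1,3,6,8,9,11\}$. So $c_i=(d^2)_i$ at these points. Naming the remaining labels gives:

| $i$ | 1 | 2 | 3 | 4 | 5 | 6 | 7 | 8 | 9 | 10 | 11 | 12 |
|---|---|---|---|---|---|---|---|---|---|---|---|---|
| $p_i=d_i$ | $\omega$ | 1 | $\omega$ | 1 | $\omega$ | 1 | $\omega$ | 1 | 1 | 1 | 1 | 1 |
| $c_i$ | $\omega$ | $v^{-1}$ | $\omega$ | $u$ | $v$ | $\omega$ | $\alpha$ | $\omega$ | 1 | $u^{-1}$ | 1 | $\beta$ |
| $q_i$ | 1 | $\beta$ | $\omega\alpha$ | 1 | $\omega v$ | $u^{-1}$ | 1 | 1 | $u$ | $\omega$ | $\omega$ | $v^{-1}$ |
| $a_i$ | 1 | $v^{-1}\omega$ | 1 | $u$ | $v$ | $\omega$ | $\alpha\omega$ | $\omega$ | 1 | $u^{-1}$ | 1 | $\beta$ |

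The relations so far are exactly
$$\omega^2=\alpha^2=\beta^2=1.$$
The last row shows that $a^4$ adds no others.

**Lemma 6.** Suppose that each remaining edge rotation of the orbifold acts without fixed points on the twelve points, and has prime order. Suppose also that $\Pi$ has a character $\varepsilon$ that is nonzero on $\omega,\alpha,\beta$. Let $G\le H$ be the preimage of $\Pi^+=\ker\varepsilon$.

Then $G$ is torsion-free of index 24 in $\Gamma$, with exactly one cusp over the rigid cusp. Filling this cusp along $\mu$ gives a manifold with fundamental group $\Pi^+$. Up to inversion and conjugacy in $\Pi$, the core of the filling represents
$$\kappa=\alpha\,g\beta g^{-1},\qquad g=\omega v\omega u.\tag{2}$$

*Proof.* An element of prime order is conjugate to a power of an edge rotation. The only such powers with fixed points are $p$ at $1,5$, $c$ at $7,12$, and $a^2$ at $7,8,9,12$. Their labels there are conjugate to $\omega$, $\alpha$ or $\beta$. So $G$ is torsion-free.

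The element $c$ lies in $(P\cap H)\setminus G$. Hence $P$ is transitive on the 24 cosets of $G$. Since $c$ inverts $\mu$, the normal closures of $\mu$ in $G$ and in $H$ agree. So the filled group is $\Pi^+$.

The translations fixing 7 have basis $\mu',\mu^6$, and $\mu'$ is the filling slope there. The core is therefore $(\mu^6)_7$, which the table evaluates as (2). ∎

## 4. The octahedral space

Extend the action to $\Gamma_1$ by
$$y=(1\ 11)(2\ 10)(3\ 4)(5\ 8)(6\ 7)(9\ 12).$$
This is valid, since
$$\begin{aligned}
yr&=(1\ 5\ 12)(2\ 7\ 11)(3\ 10\ 9)(4\ 8\ 6),\\
qy&=(1\ 4)(2\ 9)(3\ 6)(5\ 10)(7\ 11)(8\ 12).
\end{aligned}$$

The group $\langle r,y\rangle\cong A_4$ acts regularly, so the lift of its presentation complex is simply connected. Its relations therefore say exactly that $y_i=f_i^{-1}f_{iy}$, where $f$ is constant on $r$-cycles. Normalize $f_4=1$, and write $f_1=x$, $f_5=z$, $f_3=w$.

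Up to conjugation, the labels of $(qy)^2$ at $1,7,3,12,5,2$ are
$$xw^{-1}z^{-1},\qquad x^{-1}z\omega z^{-1},\qquad w\omega\alpha zu^{-1},$$
$$wv^{-1}z^{-1}wx^{-1},\qquad z\omega vx^{-1}\omega w^{-1},\qquad x\beta w^{-1}xu.$$
The first four give
$$x=z\omega z^{-1},\quad w=\omega z^{-1},\quad u=\omega z^{-1}\omega\alpha z,\quad v=z^{-2}\omega z^{-1}.$$
The fifth becomes $z^3=\omega z\omega z\omega$. The sixth then gives
$$\beta=(z^2\omega z^{-1})^{-1}\alpha\,(z^2\omega z^{-1}),$$
so $\beta^2=1$ is redundant. Thus
$$\Pi=\Theta*\langle\alpha\mid\alpha^2\rangle,\qquad
\Theta=\langle\omega,z\mid\omega^2,\ z^3=\omega z\omega z\omega\rangle.$$

Let $\varepsilon$ be nonzero on $\omega,z,\alpha$. Its kernel $\Theta^+$ in $\Theta$ has generators $e=z\omega$ and $e'=\omega z$, with relations $ee'e=e'^2$ and $e'ee'=e^2$. Equivalently,
$$\Theta^+=\langle e,e'\mid e^3=e'^3=(ee')^2\rangle,$$
which is the binary tetrahedral group. By the Kurosh theorem,
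$$\Pi^+=\Theta^+*\langle\alpha\omega\rangle\cong\Theta^+*\mathbb Z.$$

**Proof of Theorem 2(1).** Let $M_1=\mathbb H^3/G$ be the manifold given by Lemma 6. The second cusp group $\langle p,c,y\rangle$ is transitive on the twelve points and contains $c$. So $M_1$ has exactly two cusps.

Fill the first along $\mu$ and truncate the second. The result $N$ has torus boundary and group $\Theta^+*\mathbb Z$. Prime decomposition and elliptization give
$$N\cong\mathcal O\,\#\,(S^1\times D^2).$$
Hence infinitely many slopes $\gamma$ satisfy $N(\gamma)\cong\mathcal O$.

The second cusp torus regularly covers $S^2(2,2,2,2)$. The deck group consists of translations and half-turns, so its action extends over the filling solid torus for every slope $\gamma$. Thus $M_1(\gamma)$ covers, with degree 24, an orbifold Dehn filling of $\mathbb H^3/\Gamma_1$.

For all but finitely many $\gamma$, this orbifold is hyperbolic and square-rigid, and $M_1(\gamma)$ is a hyperbolic knot complement in $N(\gamma)$. The volumes of these fillings tend to $\operatorname{vol}M_1$ strictly from below, so infinitely many are distinct. ∎

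**Proof of sufficiency in Theorem 1(2).** Map $\Pi$ to $\langle\omega\rangle*\langle\alpha\rangle$ by $z\mapsto\omega$. Then $u\mapsto\omega\alpha\omega$, $v\mapsto1$ and $\beta\mapsto\alpha$. By (2), $\kappa\mapsto(\alpha\omega)^4$.

Let $m$ be odd. Infinitely many slopes $\gamma$ make $N(\gamma)$ the connected sum of $\mathcal O$ and a lens space of order $m$. Choose one for which the orbifold filling is hyperbolic. The knot maps to $\pm4$ in $\mathbb Z/m$, which is a generator. Its preimage in the $m$-fold cyclic cover is therefore a knot. That cover is a connected sum of $m$ copies of $\mathcal O$, hence a $\mathbb Z/2$-homology sphere. This realizes degree $24m$.

It remains to double the degree. Let $M$ be a knot complement in a $\mathbb Z/2$-homology sphere. Its connected double cover $M'$ has one cusp. Since $H^2(M;\mathbb Z/2)=0$, the Gysin sequence gives $H^1(M';\mathbb Z/2)=\mathbb Z/2$. So $M'$ is again a knot complement in a $\mathbb Z/2$-homology sphere. Iterating gives every multiple of 24. ∎

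## 5. Brieskorn spheres

In $\Gamma_2$ put $h=py$. The translation lattice of the second cusp has basis $pp',h$. Fill that cusp along the primitive slope that imposes $p'=ph^{6n}$. For large $n$ the result is hyperbolic and square-rigid, with group
$$\Gamma(n)=\langle\Gamma_0,y\mid y^2,(yr)^2,(qy)^3,(ph^{6n}c)^3\rangle.$$
Because the slope is primitive, the filling joins the singular edges in pairs and creates no new ones. The remaining edge rotations are $y$, $yr$, $qy$ and $ph^{6n}c$.

Extend the action by
$$y=(1\ 11)(2\ 6)(3\ 10)(4\ 8)(5\ 9)(7\ 12).$$
Then
$$\begin{aligned}
yr&=(1\ 5)(2\ 11)(3\ 7)(4\ 12)(6\ 9)(8\ 10),\\
qy&=(1\ 10\ 4)(2\ 7\ 11)(3\ 12\ 9)(5\ 6\ 8),\\
h&=(1\ 11\ 4\ 5\ 9\ 8)(2\ 7\ 10)(3\ 12\ 6).
\end{aligned}$$
So $ph^{6n}c$ acts as $q$. All relators hold, and the fixed-point hypothesis of Lemma 6 is satisfied.

**Step 1: a trefoil group.** The letters $w,x,z$ are now redefined. The relators $y^2$ and $(yr)^2$ give
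$$y_1=y_2=y_9=:w,\qquad y_3=y_8=y_{12}=:x,$$
with inverse labels on the reverse edges. The labels of $(qy)^3$ at $4,11,6,3$ are
$$w^{-1}x\omega x,\quad \omega w^{-1}\beta xw,\quad u^{-1}x^{-1}w\omega vw,\quad \omega\alpha x^{-1}v^{-1}w^{-1}ux^{-1}.\tag{3}$$
Put $z=\omega x^{-1}\omega$. The first two relators in (3) give
$$w=xz^{-1}\omega=\omega z^{-1}x,\qquad \beta=xz^{-1}x^{-1}z^2\omega.$$
The relation $\beta^2=1$ becomes
$$xzx=zxz.$$
The element $\delta=x^2zx^2z$ thus commutes with $x$ and $z$, and $\omega\delta\omega=\delta^{-1}$.

**Step 2: the labels of $h^{6n}$.** On the two 3-cycles of $h$, the label of $h^3$ is conjugate to $(x\omega xw^{-1})^{\pm1}=1$. On the 6-cycle,
$$\begin{aligned}
(h^6)_8&=w^{-1}\cdot\omega w\cdot x\cdot w\cdot\omega w^{-1}\cdot x^{-1}\\
&=x^{-1}zx\,z^{-3}xz\,x^{-2}=x^{-1}zx^2zx^{-5}=x^{-8}\delta .
\end{aligned}$$
Put $\eta=x^{-8n}\delta^n$. Transporting along the cycle, the labels of $h^{6n}$ at $8,9,5,1$ are
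$$\eta,\qquad\eta,\qquad z\eta z^{-1},\qquad z^{-1}\eta^{-1}z.$$

**Step 3: the last relator.** The labels of $(ph^{6n}c)^3$ at $4,1,5$ are
$$\eta^2\omega u^{-1},\qquad \omega z^{-1}\eta^{-1}z\,\alpha,\qquad \omega\,z\eta z^{-1}v\beta v^{-1}.\tag{4}$$
The fourth cycle gives a conjugate of the inverse of the first label, because $c$ inverts $ph^{6n}c$ and exchanges those two cycles.

The first two relators in (4) and the third in (3) give
$$u=\eta^2\omega,\qquad\alpha=z^{-1}\eta z\,\omega,\qquad v=z\eta^2zx^{-1}.$$
Let $\zeta=\omega\eta^{-1}\omega=z^{-8n}\delta^n$. The braid relation gives
$$zx\,\zeta=\eta\,zx,\qquad \zeta\,xz=xz\,\eta.$$
The first of these makes $\alpha^2=1$ automatic.

Two relators remain. Put
$$W=\eta^{-5}x^3\delta^{-1}=x^{40n+3}\delta^{-5n-1}.$$
The last relator in (3) becomes
$$z^{-1}\eta^{-3}z^{-1}x^{-1}\zeta^{-2}zx^{-1}
=z^{-1}\eta^{-5}xz^{-1}x^{-2}=z^{-1}Wz.$$
The last relator in (4), conjugated by $\omega$, becomes
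$$z\eta^3x^{-1}zx\,\zeta^2x=z\eta^5x^{-1}zx^2=zW^{-1}z^{-1}.$$

Let $\varepsilon(\omega)=1$ and $\varepsilon(x)=0$. Then $\varepsilon(\alpha)=\varepsilon(\beta)=1$. Since $\omega W\omega$ is conjugate to $W^{-1}$ in the trefoil group,
$$\Pi^+=\langle x,z\mid xzx=zxz,\ x^{40n+3}=\delta^{5n+1}\rangle.\tag{5}$$

**Proof of Theorem 2(2).** Lemma 6 gives a knot $K_n$ in a closed manifold $Y_n$ with group (5). Its complement covers a square-rigid orbifold with degree 24.

In the trefoil group, $x$ is a meridian and $\delta$ is a regular fibre. Also $\gcd(40n+3,5n+1)=1$. So (5) is the group of a Dehn filling of the trefoil exterior that is Seifert fibred over $S^2(2,3,40n+3)$. This group is infinite, non-cyclic and not a free product. Hence $Y_n$ is irreducible, and it is that Seifert manifold by [S].

The group $H_1(Y_n)$ is cyclic of order $(40n+3)-6(5n+1)=10n-3$. It is generated by the common image $t$ of $x$ and $z$, which $\omega$ inverts. Modulo the commutator subgroup of $\Pi^+$,
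$$\alpha=t^{-2n}\omega,\quad\beta=t\omega,\quad u=t^{-4n}\omega,\quad v=t^{1-4n}.$$
Formula (2) gives $g=t^{-1}\omega$ and $\kappa=t^{3-2n}$.

Suppose $3\nmid n$. Then $\gcd(2n-3,10n-3)=1$, so $K_n$ generates $H_1(Y_n)$. Its preimage in the universal abelian cover $\widetilde Y_n$ is therefore a knot. The complement of that knot covers the square-rigid orbifold with degree $24(10n-3)$.

The integers $2,3,40n+3$ are pairwise coprime, so the base orbifold group is perfect and the regular fibre generates $H_1(Y_n)$. Thus $\widetilde Y_n$ has the same base orbifold, and its Euler number $e$ is that of $Y_n$ divided by $10n-3$. The formula $|H_1|=6(40n+3)|e|$ shows that $\widetilde Y_n$ is an integral homology sphere. A Seifert homology sphere is determined by its multiplicities, so $\widetilde Y_n\cong\Sigma(2,3,40n+3)$. ∎

## 6. A lens space

**Proof of Theorem 2(3).** The orbifold $\mathbb H^3/\Gamma_3$ is square-rigid. Extend the action by
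$$s=(1\ 2)(3\ 4)(5\ 11)(6\ 10)(7\ 9)(8\ 12).$$
Then
$$\begin{aligned}
sa&=(1\ 6)(2\ 4)(3\ 11)(5\ 10)(7\ 12)(8\ 9),\\
qs&=(1\ 4\ 5)(2\ 8\ 7)(3\ 9\ 6)(10\ 12\ 11).
\end{aligned}$$
So the relators hold, and $q,s,sa,qs$ have no fixed points.

The relator $q^3$ gives $\alpha=u=\omega$ and $\beta=v^{-1}\omega v$. Put $e=s_1$ and $f=s_7$. Given $s^2=1$, the labels of $(sa)^2$ are equivalent to
$$s_4=e,\quad s_{11}=\omega ev^{-1},\quad s_{10}=\omega ev^{-1}\omega,\quad s_8=\omega f,\quad\beta=f^{-1}\omega f.$$
The labels of $(qs)^3$ at $7,3,12,1$ are then
$$ef^{-2},\qquad fev^{-1}e,\qquad e^{-1}\omega ve^{-1}\omega f,\qquad e^{-1}\omega ev^{-1}\omega ve^{-1}.$$
The first three give $e=f^2$, $v=f^5$ and $\omega f\omega=f^3$, whence $f^8=1$. The fourth relator, and the equality of the two expressions for $\beta$, follow from these. Thus
$$\Pi=\langle\omega,f\mid\omega^2,\ f^8,\ \omega f\omega=f^3\rangle.$$
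Take $\varepsilon(\omega)=1$ and $\varepsilon(f)=0$. Then $\Pi^+\cong\mathbb Z/8$. Lemma 6 and elliptization finish the proof. ∎

## 7. The published proof for $S^3$

The proof of Theorem 3 shows that, for a knot in $S^3$, a square character leads to a contradiction. So Hoffman's statement would follow from the existence of that character.

In [H2] the character is read off from a presentation of $\Gamma$, asserted in the same way for the $(2,3,6)$ and $(2,4,4)$ cusps. The generators are those of $P$ together with meridians. The relators are those of $P$, those of the knot group, and equations expressing conjugates of meridians as conjugates of translations.

All these relators hold under the map that kills the meridians and sends $P$ to its rotation group $P/\Lambda$. If the list were complete, then in the $(2,3,6)$ case $\Gamma$ would surject onto $\mathbb Z/6$. But the figure-eight knot complement covers $\mathbb H^3/\mathrm{PGL}_2(\mathbb Z[e^{2\pi i/3}])$, whose group has abelianization $\mathbb Z/2$. So the list is not complete in general, and it does not establish that the character exists.

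For integral homology spheres the character can indeed fail to exist. Every character $\chi$ of $\Gamma(n)$ kills the order-3 elements $pd$ and $ph^{6n}c$. Hence $\chi(d)=\chi(c)$, and $\chi$ is not a square character. A proof of the remaining case in $S^3$ must therefore use more than the integral homology of the knot complement.
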